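\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{{\bf e}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[A finite-state integrable automaton in $2+1$ dimensions]
{A finite-state integrable cellular automaton in $2+1$ dimensions and
the tropical Jacobians of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

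\begin{abstract}
We show that the ultra-discrete Hirota-Miwa equation restricts to a
reversible cellular automaton in two space dimensions, with a finite
alphabet, a local rule and a phase space of positive entropy, and we find
its general solution. The periodic states are exactly those given by tropical
theta functions of planar graphs whose four marked boundary vertices form a
quadrilateral, and every state is a limit of periodic ones.
\end{abstract}

\keywords{box and ball system, Hirota-Miwa equation, tropical theta function,
Fay's trisecant identity, dimer model}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
\subsection{Background and main results}

The box and ball system \cite{TS} has only two states at each site, and yet it
is the ultra-discrete limit of a soliton equation \cite{TTMS}. Inoue and
Takenawa \cite{IT} proved a tropical form of Fay's trisecant identity for a
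family of hyperelliptic tropical curves, and used it to solve the closely
related ultra-discrete periodic Toda lattice by tropical theta functions.
The identity was later extended to other planar tropical curves by Inoue and
Iwao \cite{II} and by George \cite{George}.

These systems have one space dimension. Fay's identity itself leads to the
Hirota-Miwa equation \cite{Hirota,Miwa}, which has two. Its ultra-discrete
form (UD-HM), also called the tropical octahedron recurrence, is
\begin{align}\label{HM}
 T^{t+1}_{x,y}+T^{t-1}_{x,y}
 =\min\bigl[T^t_{x+1,y}+T^t_{x-1,y},\ T^t_{x,y+1}+T^t_{x,y-1}\bigr].
\end{align}
Two-dimensional analogues of the box and ball system have been proposed
repeatedly \cite{NTSWK,Moriwaki,IH,Iwao,IMSS}. As far as we know, in each of
them either the rule is not local, or some local variable, such as the load of
a carrier, ranges over an infinite set.

The first aim of this paper is to obtain from \eqref{HM} an automaton with a
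finite alphabet and a local rule. Consider the ten second differences of $T$
along the four directions $(x,y,t)=(\pm1,0,1),(0,\pm1,1)$, with the signs
fixed in \eqref{second}. We prove that if they take values in $\{0,1\}$ at one
time, then they do so at all times (Theorem \ref{invariance}). This defines a
reversible cellular automaton on a two-dimensional subshift of finite type
$\cX$ (Corollary \ref{automaton}), which we call the \emph{HM automaton}.
It is not a one-dimensional reduction of \eqref{HM}. The space $\cX$ has
positive entropy, and every integer solution of \eqref{HM} with bounded second
differences at one time can be encoded in the automaton
(Theorem \ref{embedding} and Example \ref{toda}).

The second aim is to solve the automaton. To a planar graph $G$ with four
marked vertices $P_1,\dots,P_4$ on its outer face we associate the functions
\begin{align}\label{theta-intro}
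 T=\Theta\Bigl({\bf Z}+\sum_{i=1}^4 n_i{\bf A}_i\Bigr)
   +(\text{a quadratic polynomial}).
\end{align}
Here $\Theta$ is the tropical theta function of $G$, the vectors ${\bf A}_i$
are given by the Abel-Jacobi map, and the $n_i$ are linear in $(x,y,t)$.
We call $G$ \emph{framed} if consecutive marked vertices are equal or adjacent.
We show that the periodic states of the HM automaton are exactly those given by
\eqref{theta-intro} for framed graphs, with no genericity assumption
(Corollary \ref{periodic}). The time evolution becomes a translation by an
element of the finite Jacobian, or sandpile group, of $G$. Finally we show
that an arbitrary solution of the automaton has this form on every finite
region of space-time (Theorem \ref{general}). Thus $\cX$, which is defined by
finitely many local conditions, is the closure of the union of the images of
the finite Jacobians of all framed planar graphs.

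The phase space $\cX$ is not a full shift, and we obtain only a lower bound
for its entropy. The graph which represents a given state is not unique.

\subsection{Tropical Jacobian of a graph}\label{sec:jac}

Let $G$ be a finite connected graph with edges of length $1$; loops and
multiple edges are allowed. Fix an orientation of each edge. A \emph{flow}
$\phi$ is an integer $1$-chain, and its divergence at a vertex is the outflow
minus the inflow. Set $\langle\phi,\phi'\rangle=\sum_e\phi_e\phi'_e$. For a
basis $B_1,\dots,B_g$ of $H_1(G,\Z)$ let $K_{ij}=\langle B_i,B_j\rangle$.

\begin{definition}\cite{MZ}
The tropical Jacobian of $G$ is $J(G)=\R^g/K\Z^g$, and the tropical theta
function is
$$\Theta({\bf Z})=\min_{{\bf m}\in\Z^g}
 \bigl[\tfrac12\,{\bf m}\cdot K{\bf m}+{\bf m}\cdot{\bf Z}\bigr].$$
\end{definition}

Let $z$ be a $1$-chain with all $z_e\in\Z+\frac12$, and set
${\bf Z}=(\langle z,B_j\rangle)_j$. These points form a finite subset
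$J_{\Z}(G)\subset J(G)$, which is a coset of the sandpile group $\Z^g/K\Z^g$.

\subsection{Content}

The automaton is constructed in \S 2. In \S 3 we write the theta function as a
minimal energy of flows, and see from Fay's identity that framed graphs give
solutions of the automaton. In \S 4 we prove the converse statements and the
entropy bound. They rest on Theorem \ref{inverse}, whose proof occupies
Appendix A.

\subsection{Notations}

Let $\be_1,\dots,\be_4$ be the standard basis of $\Z^4$, with indices modulo
$4$, and let $\Lambda=\{n\in\Z^4\mid\sum_i n_i=0\}$. The vectors $\be_i-\be_j$
$(i\ne j)$ are called roots. The coordinates
$$x=n_1+n_4,\qquad y=n_1+n_2,\qquad t=n_1+n_3$$
identify $\Lambda$ with $\{(x,y,t)\in\Z^3\mid x+y+t\text{ is even}\}$, and
$\Lambda_t$ denotes the layer at time $t$. The four \emph{directions} are
\begin{align*}
 \dE&=\be_1-\be_2=(1,0,1), & \dN&=\be_1-\be_4=(0,1,1),\\
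 \dW&=\be_3-\be_4=(-1,0,1), & \dS&=\be_3-\be_2=(0,-1,1).
\end{align*}
They satisfy $\dE+\dW=\dN+\dS$, and any three form a basis of $\Lambda$.
We write $D_\alpha T(n)=T(n+\alpha)-T(n)$.

A \emph{solution} is a function $T:\Lambda\to\Z$ satisfying \eqref{HM}. It is
determined by its initial data, the restriction to $\Lambda_0\cup\Lambda_1$,
which is an arbitrary function $\tau(x,y)$ on $\Z^2$. Adding an integer affine
function to a solution gives a solution.

%%%%%%%%%%%%%%%%%%%%%%
\section{UD-HM as a cellular automaton}
%%%%%%%%%%%%%%%%%%%%%%
\subsection{Second differences}

For a direction $V$, and for a pair $V\in\{\dE,\dW\}$, $V'\in\{\dN,\dS\}$, set
\begin{align}\label{second}
 u_V=D_V^2T,\qquad a_{VV'}=D_VD_{V'}T,\qquad
 p=-D_\dE D_\dW T,\qquad q=-D_\dN D_\dS T.
\end{align}
Then \eqref{HM} reads $\min[p,q]=0$.

\begin{definition}
A solution is \emph{convex} if the four functions $a_{VV'}$ are nonnegative.
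A convex solution is \emph{admissible} if $u_V\le1$ for all four directions.
\end{definition}

The equation and these conditions are invariant under the symmetries of the
square in the $(x,y)$-plane, and under $n\mapsto-n$.

\begin{lemma}\label{identities}
Every function $T$ satisfies
\begin{align}
 &u_\dE(n+\dN-\dE)=a_{\dE\dN}(n)+p(n)+a_{\dE\dS}(n+\dN-\dE),\label{sum}\\
 &(p-q)(n+\dE)=(u_\dE-a_{\dE\dN}-a_{\dE\dS}-q)(n),\label{rule-p}\\
 &u_\dE(n+\dW)=u_\dE(n)+p(n)-p(n+\dE),\label{rule-u}\\
 &a_{\dE\dN}(n+\dW)=a_{\dE\dN}(n)+p(n)-p(n+\dN),\label{rule-a}
\end{align}
and their images under the symmetries of the square.
\end{lemma}

\begin{proof}
The three terms on the right of \eqref{sum} are the successive differences of
the values of $D_\dE T$ at $n+\dN$, $n$, $n+\dW$ and $n+\dW-\dS=n+\dN-\dE$.
For \eqref{rule-p}, apply $D_\dE$ to $p-q=(D_\dE+D_\dW-D_\dN-D_\dS)T$.
The last two say $D_\dW u_\dE=-D_\dE p$ and $D_\dW a_{\dE\dN}=-D_\dN p$.
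\end{proof}

\begin{theorem}\label{invariance}
Let $T$ be a solution.\\
{\rm (i)} If all $a_{VV'}\ge0$ on one layer, then $T$ is convex, and all
$u_V\ge0$.\\
{\rm (ii)} If moreover all $u_V\le1$ on that layer, then $T$ is admissible,
and the ten functions \eqref{second} take values in $\{0,1\}$ on the whole of
$\Lambda$.
\end{theorem}

\begin{remark}
Part (i) is the known propagation of the rhombus inequalities by the octahedron
recurrence \cite{KTW,HK,DK}. The new point is the upper bound (ii). Its proof
uses both the integrality of $T$ and the value $1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{invariance}]
By symmetry it is enough to pass from $\Lambda_t$ to $\Lambda_{t+1}$, and to
treat $a_{\dE\dN}$ and $u_\dE$. Let $n\in\Lambda_t$.

(i) Put $n'=n+\dN-\dE\in\Lambda_t$. Besides \eqref{rule-a} we have its mirror
image
$$a_{\dE\dN}(n+\dW)=a_{\dE\dN}(n')+q(n')-q(n+\dN).$$
One of $p(n+\dN)$ and $q(n+\dN)$ vanishes, so $a_{\dE\dN}(n+\dW)\ge0$.
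The inequality $u_V\ge0$ follows from \eqref{sum}.

(ii) If $p(n)=0$, then \eqref{rule-u} gives $u_\dE(n+\dW)\le u_\dE(n)\le1$.
Suppose $p(n)\ge1$, so that $q(n)=0$. The left side of \eqref{sum} is at most
$1$. Hence $p(n)=1$ and $a_{\dE\dN}(n)=0$, and by reflection
$a_{\dE\dS}(n)=0$. Now \eqref{rule-p} gives $p(n+\dE)\ge u_\dE(n)$, and
\eqref{rule-u} gives $u_\dE(n+\dW)\le1$. Thus $T$ is admissible, and
\eqref{sum} bounds $a_{VV'}$, $p$ and $q$ by $1$.
\end{proof}

\subsection{Phase space}

Let $\cX$ be the set of fields $h:\Lambda_0\to\{0,1\}^{10}$ which are the
second differences \eqref{second} of some solution $T$. Its elements are called
\emph{states}. Let $\Phi(h)$ be the field of the solution $T(\,\cdot+\dE)$.

\begin{corollary}\label{automaton}
The states correspond bijectively to the admissible solutions modulo affine
functions. The set $\cX$ is a subshift of finite type over
$\Lambda_0\simeq\Z^2$, and $\Phi$ is a reversible cellular automaton on $\cX$.
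\end{corollary}

\begin{proof}
For directions $V,V',V''$ we have
$$D_VT(n+V'-V'')-D_VT(n)=D_VD_{V'}T(n)-D_VD_{V''}T(n+V'-V'').$$
So the field on a connected subset of $\Lambda_0$ determines the values of $T$
which enter it, up to an affine function. Functions on
$\Lambda_0\cup\Lambda_1\cup\Lambda_2$ that realize a field on overlapping
squares can therefore be glued over the plane. Hence membership in $\cX$,
including the condition $\min[p,q]=0$, can be checked on squares of a fixed
size. By Theorem \ref{invariance}, the solution attached to a state is
admissible, and $\Phi$ is a bijection of $\cX$. Its local rule is given by
\eqref{rule-p}--\eqref{rule-a} together with $\min[p,q]=0$. The rule of
$\Phi^{-1}$ is obtained from $n\mapsto-n$.
\end{proof}

Convexity is a system of linear inequalities for the initial data.

\begin{lemma}\label{domino}
A solution is convex if and only if
\begin{align}\label{dom}
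 \tau(v)+\tau(v+2\alpha+\beta)-\tau(v+\alpha)-\tau(v+\alpha+\beta)\ge0
\end{align}
for all $v\in\Z^2$ and all perpendicular unit vectors $\alpha,\beta\in\Z^2$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda_0$ and eliminate $T(v+\dE+\dN)$ by \eqref{HM}. Then
$a_{\dE\dN}(v)$ is the minimum of the two expressions \eqref{dom} with
$\{\alpha,\beta\}=\{(1,0),(0,1)\}$. The other $a_{VV'}$ are similar. Every
expression \eqref{dom} occurs in this way, since one of $v$ and
$v+2\alpha+\beta$ lies in $\Lambda_0$. Now use Theorem \ref{invariance} (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Fay's trisecant identity for planar graphs}
%%%%%%%%%%%%%%%%%%%%%%
\subsection{Theta function as an energy}

A \emph{marked graph} is a graph $G$ as in \S\ref{sec:jac}, embedded in the
plane, with vertices $P_1,\dots,P_4$ which are joined to infinity in this
cyclic order by non-crossing rays in the outer face. The $P_i$ need not be
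distinct. The marked graph is \emph{framed} if $P_i$ and $P_{i+1}$ are equal or
adjacent for each $i$. We set
\begin{align*}
 &\cE_z(\phi)=\sum_e\bigl(\tfrac12\phi_e^2+z_e\phi_e\bigr)\in\Z,\\
 &T_{G,z}(n)=\min\Bigl\{\cE_z(\phi)\Bigm|
   \phi\text{ is a flow with divergence }\sum_in_iP_i\Bigr\}.
\end{align*}
Let $\gamma_i$ be a path from $P_i$ to a base vertex, and put
${\bf A}_i=(\langle\gamma_i,B_j\rangle)_j$. Writing
$\phi=\sum_in_i\gamma_i+\sum_jm_jB_j$, we obtain
\begin{align}\label{theta}
 T_{G,z}(n)=\Theta\Bigl({\bf Z}+\sum_in_i{\bf A}_i\Bigr)
            +\cE_z\Bigl(\sum_in_i\gamma_i\Bigr).
\end{align}
A shift of the argument by an element of $K\Z^g$ changes $\Theta$ by an affine
function. Therefore the second differences of $T_{G,z}$ at $n$ depend only on
the point ${\bf Z}+\sum_in_i{\bf A}_i$ of the finite set $J_\Z(G)$.

The following exchange inequality is standard in discrete convex analysis
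\cite{Murota}.

\begin{lemma}\label{exchange}
Let $T=T_{G,z}$. If $n,n'\in\Lambda$ and $n'_i>n_i$, then there is $j$ with
$n'_j<n_j$ such that
\begin{align}\label{exch}
 T(n)+T(n')\ge T(n+\be_i-\be_j)+T(n'-\be_i+\be_j).
\end{align}
\end{lemma}

\begin{proof}
Let $\phi,\phi'$ be minimizing flows for $n,n'$. Decompose $\phi'-\phi$ into
cycles and paths which traverse each edge in the direction of $\phi'-\phi$.
Here $n'_k-n_k$ paths start at $P_k$ if this number is positive, and $n_k-n'_k$
paths end there otherwise; paths of length zero are allowed. For any flow
$\gamma$ with each $\gamma_e$ between $0$ and $\phi'_e-\phi_e$, convexity gives
\begin{align}\label{conformal}
 \cE_z(\phi)+\cE_z(\phi')\ge\cE_z(\phi+\gamma)+\cE_z(\phi'-\gamma).
\end{align}
Take for $\gamma$ one of the paths starting at $P_i$.
\end{proof}

\subsection{Solutions from planar graphs}

\begin{proposition}\label{fay}
For every marked graph, $T_{G,z}$ is a convex solution. If $V=\be_i-\be_j$ is
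a direction and $P_i,P_j$ are equal or adjacent, then $u_V\le1$. In particular
$T_{G,z}$ is admissible when $G$ is framed.
\end{proposition}

\begin{remark}
By \eqref{theta}, the equation \eqref{HM} for $T_{G,z}$ is the tropical Fay
identity of \cite{IT,II} for four points on the outer face, a case treated
analytically in \cite{George}. We include a short proof by exchanging paths,
in the spirit of the flow models of \cite{DKK}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{fay}]
Lemma \ref{exchange} with $n'=n+V+V'$ gives $a_{VV'}\ge0$, and with
$n'=n+\dE+\dW$ it gives $\min[p,q]\le0$.

To see $p\ge0$, let $\phi,\phi'$ be minimizing flows for $n+\dE$ and $n+\dW$.
The decomposition of $\phi'-\phi$ contains two paths from $\{P_2,P_3\}$ to
$\{P_1,P_4\}$. If they go from $P_2$ to $P_4$ and from $P_3$ to $P_1$, then
they meet by planarity, and we can exchange their tails. So we may assume that
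one of them, $\gamma$, goes from $P_2$ to $P_1$. Then \eqref{conformal} gives
$$T(n+\dE)+T(n+\dW)\ge T(n)+T(n+\dE+\dW).$$
The inequality $q\ge0$ is proved in the same way.

If $P_i=P_j$ then $u_V=0$. If an edge $e$ goes from $P_i$ to $P_j$ and $\phi$
is minimizing for $n$, then
$T(n+V)+T(n-V)\le\cE_z(\phi+e)+\cE_z(\phi-e)=2T(n)+1$.
\end{proof}

For a framed graph we thus have a map $\iota_G:J_\Z(G)\to\cX$, which sends
${\bf Z}$ to the state of $T_{G,z}$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Solution of HM automaton}
%%%%%%%%%%%%%%%%%%%%%%
\subsection{Periodic states}

Let $L\subset\Lambda_0$ be a sublattice of finite index $\nu$. A solution is
\emph{$L$-periodic} if $T(\,\cdot+l)-T$ is affine for every $l\in L$. For an
admissible solution this means that its state is invariant under $L$. The next
theorem is proved in Appendix A.

\begin{theorem}\label{inverse}
Let $T$ be an $L$-periodic convex solution. Then $T-T_{G,z}$ is affine for some
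marked graph $G$ of genus at most $2\nu-2$ and some $z$. If $T$ is admissible,
then $G$ can be chosen framed.
\end{theorem}

Combining this with \eqref{theta} and Proposition \ref{fay}, we solve the
initial value problem on every torus.

\begin{corollary}\label{periodic}
A state is invariant under a sublattice of finite index in $\Lambda_0$ if and
only if it lies in the image of $\iota_G$ for some framed graph $G$. For such
$G$ the following diagram is commutative:
$$\begin{matrix}
 J_\Z(G)&\stackrel{\iota_G}{\longrightarrow}&\cX\\[1mm]
 \qquad\qquad\big\downarrow{\scriptstyle\,+{\bf A}_1-{\bf A}_2}&&
 \ \ \big\downarrow{\scriptstyle\,\Phi}\\[1mm]
 J_\Z(G)&\stackrel{\iota_G}{\longrightarrow}&\cX
\end{matrix}$$
\end{corollary}

\subsection{Convex solutions and entropy}

\begin{proposition}\label{local}
Let $T$ be a convex solution and $U\subset\Lambda$ a finite set. Then $T$
agrees on $U$ with $T_{G,z}$ plus an affine function, for some marked graph
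$G$ and some $z$. In particular Lemma \ref{exchange} holds for $T$.
\end{proposition}

\begin{proof}
The values on $U$ depend only on the values of $\tau$ on a square
$|x|,|y|\le r$. Take an even $m>8r+4$. Let $f:\Z\to\Z$ vanish on $[-2r,2r]$,
and let $f''(k)=f(k+1)-2f(k)+f(k-1)$ be $0$ if $k$ is within $2r$ of $m\Z$ and
$1$ otherwise. Set
$$\sigma(x,y)=f(x)+f(y)+f(x+y)+f(x-y).$$
For $\sigma$, the expression \eqref{dom} with $\alpha=(1,0)$, $\beta=(0,1)$
equals
$$f''(x+1)+f''(x+y+1)+f''(x+y+2).$$
So it is nonnegative, and it is positive unless its four points lie in a square
of radius $4r+2$ around a point of $m\Z^2$. By symmetry the same is true for
all $\alpha,\beta$.

Let $\tilde\tau$ be an $m\Z^2$-invariant function equal to $\tau$ on
$|x|,|y|\le4r+2$. For a large integer $c$, the function $\tilde\tau+c\sigma$
satisfies \eqref{dom} and equals $\tau$ on $|x|,|y|\le r$. It is the initial
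data of a periodic convex solution, to which we apply Theorem \ref{inverse}.
\end{proof}

For a convex solution $T$ we define
$$T^\sharp(n)=\min_{(k_V)\in\Z^4}\Bigl[T\Bigl(n-\sum_Vk_VV\Bigr)
 +\sum_V\frac{k_V(k_V-1)}2\Bigr],$$
where $V$ runs over the four directions.

\begin{theorem}\label{embedding}
{\rm (i)} The map $T\mapsto T^\sharp$ is an injection from convex solutions to
admissible solutions, and it commutes with the translations of $\Lambda$.\\
{\rm (ii)} The topological entropy of the subshift $\cX$ is at least
$\frac2{25}\log2$.
\end{theorem}

\begin{proof}
(i) The map is the composite, in any order, of the four operations
$$T\mapsto\min_k\bigl[T(\,\cdot-kV)+k(k-1)/2\bigr].$$
The expression in brackets is convex in $k$, and its minimizers at $n$ are
bounded in terms of $D_VT(n-V)$ and $D_VT(n)$. If $T$ is $T_{G,z}$ plus an
affine function and $V=\be_i-\be_j$, the operation adds to $G$ an edge from
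$P_i$ to $P_j$, which can be drawn in the outer face. By Propositions
\ref{local} and \ref{fay}, it therefore takes any convex solution to a convex
solution with $u_V\le1$. As any of the four operations may be performed last,
$T^\sharp$ is admissible. On each line parallel to $V$, the operation adds a
fixed finite function to the Legendre transform, so it is injective.

(ii) Let $\epsilon:\Lambda_0\cup\Lambda_1\to\{0,1\}$ be invariant under
$m\Lambda_0$. There are $2^{2m^2}$ such functions. Let $T$ have initial data
$n\cdot n+\epsilon(n)$, where the dot is the inner product of $\Z^4$. Each
expression \eqref{dom} equals $2$ for $n\cdot n$, so $T$ is convex. For
$l\in m\Lambda_0$ we have
$$T(n+l)=T(n)+2l\cdot n+l\cdot l,\qquad\sum_V(l\cdot V)V=2l.$$
The substitution $k_V\mapsto k_V+2l\cdot V$ then shows that
$T^\sharp(n+5l)-T^\sharp(n)$ is affine. So the state of $T^\sharp$ is invariant
under $5m\Lambda_0$, which has index $25m^2$.

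The functions $T^\sharp$ are distinct by (i). By the bound on the minimizers,
their values at $0,\dE,\dN,\dW$ are bounded independently of $m$ and
$\epsilon$. Hence only a bounded number of them have the same state, and the
claim follows as $m\to\infty$.
\end{proof}

\begin{example}\label{toda}
Adding $c\,n\cdot n$ to a solution does not change $p$ and $q$, and increases
each $a_{VV'}$ by $2c$. So a solution whose second differences are bounded on
one layer becomes convex for large $c$, and Theorem \ref{embedding} encodes it
in the automaton. For instance, if $T_y^s$ is an integer solution of the Toda
equation of \cite{IT},
$$T_y^{s-1}+T_y^{s+1}=\min[2T_y^s,\ T_{y-1}^{s+1}+T_{y+1}^{s-1}+\lambda]
 \qquad(\lambda\in\Z),$$
with bounded second differences, then this applies to
$T^t_{x,y}=T_y^{t-y}+\lambda y(y-1)/2$.
\end{example}

\subsection{General solution}

\begin{theorem}\label{general}
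A function $T:\Lambda\to\Z$ is an admissible solution if and only if, on every
finite subset of $\Lambda$, it agrees up to an affine function with $T_{G,z}$
for some framed graph $G$ and some $z$. Consequently the periodic states are
dense, and
$$\cX=\overline{\bigcup_{G\ \mathrm{framed}}\iota_G\bigl(J_\Z(G)\bigr)}.$$
\end{theorem}

The extension used in Proposition \ref{local} destroys the bound $u_V\le1$.
We therefore first undo a part of the operation $\sharp$. For a convex
solution $f$, let $C_f(n)$ be the set of real linear functions $\xi$ on
$\Lambda$ such that $n$ minimizes $f-\xi$.

\begin{lemma}\label{subgrad}
{\rm (i)} $C_f(n)=\{\xi\mid\xi(\alpha)\le D_\alpha f(n)\text{ for all roots }
\alpha\}$.\\
{\rm (ii)} For a root $\alpha$, the values of $\xi(\alpha)$ on $C_f(n)$ fill the
interval $[D_\alpha f(n-\alpha),D_\alpha f(n)]$.\\
{\rm (iii)} The supremum and the infimum of $D_\alpha f$ on a line
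$n+\Z\alpha$ do not depend on $n$.
\end{lemma}

\begin{proof}
All three are standard consequences of \eqref{exch}.

(i) Suppose that $f-\xi$ does not decrease from $n$ to any $n+\alpha$. For
$n'\ne n$, \eqref{exch} gives a point closer to $n$ at which $f-\xi$ is at most
its value at $n'$. Use induction on the distance.

(ii) Put $d(i,j)=D_{\be_i-\be_j}f(n)$. From \eqref{exch} for $n+\be_i-\be_j$
and $n+\be_j-\be_k$ we get $d(i,k)\le d(i,j)+d(j,k)$. So for each $j$ the linear
function with coefficients $(d(i,j))_i$ lies in $C_f(n)$. Thus every bound in
(i) is attained.

(iii) If $\beta$ and $\alpha-\beta$ are roots, then \eqref{exch} gives
$D_\alpha f(n)\le D_\alpha f(n+\beta)\le D_\alpha f(n+\alpha)$. Such $\beta$
generate $\Lambda$.
\end{proof}

For a direction $V$ and $c\in\Z$, we call $(V,c)$ a \emph{wall} of $T$ if
$D_VT$ takes the value $c$ on every line parallel to $V$. By Lemma
\ref{subgrad} (iii), if $T$ is admissible then the values of $D_VT$ form an
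interval of integers, and each of them gives a wall. We call $T$
\emph{degenerate} if $D_\alpha T$ is constant for $\alpha=\be_1-\be_3$, or for
$\alpha=\be_2-\be_4$, or for both of $\dE,\dW$, or for both of $\dN,\dS$.
The next lemma is proved after the theorem.

\begin{lemma}\label{wall}
Let $(V,c)$ be a wall of a convex solution $T$, and set
$$f(n)=\max[T(n),\,T(n+V)-c].$$
{\rm (i)} $f$ is a convex solution, and $T(n)=\min[f(n),\,f(n-V)+c]$.\\
{\rm (ii)} If $T$ is not degenerate, then neither is $f$, and every other wall
of $T$ is a wall of $f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
The ``if'' part is Proposition \ref{fay}. Let $T$ be admissible and let $U$ be
a finite set.

Suppose first that $T$ is degenerate. If $D_{\be_2-\be_4}T$ is constant, then
up to a linear function $T$ depends only on $(n_1,n_3)$. Hence $p=q=0$, and
$T=f_1(n_1)+f_3(n_3)$. In the other cases $T$ is, up to a linear function,
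of the form $f_2(n_2)+f_4(n_4)$, or a function of $y$, or a function of $x$.
Such a function is an admissible solution exactly when the functions of one
variable have second differences in $\{0,1\}$. We continue these second
differences periodically outside a large interval and apply Theorem
\ref{inverse}.

Now suppose that $T$ is not degenerate. Let $I_V$ be the smallest interval of
integers containing $D_VT(n-V)$ and $D_VT(n)$ for all $n\in U$. We remove the
walls $(V,c)$, $c\in I_V$, one at a time by Lemma \ref{wall}. This gives a
convex solution $f$ with
\begin{align}\label{deconv}
 T(n)=\min_{0\le k_V\le|I_V|}\Bigl[f\Bigl(n-\sum_Vk_VV\Bigr)
 +\sum_Vr_V(k_V)\Bigr],
\end{align}
where $r_V(k)=k(k-1)/2+k\min I_V$. By Proposition \ref{local}, choose a
function $\tilde f$, equal to some $T_{G,z}$ plus an affine function, which
agrees with $f$ at all points occurring in \eqref{deconv} for $n\in U$ and at
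their translates by roots. Define $\tilde T$ by the right side of
\eqref{deconv}, with $\tilde f$ in place of $f$ and with the $k_V$ running over
$\Z$. Up to an affine function, $\tilde T$ comes from the framed graph obtained
by adding four edges to $G$.

It remains to check $\tilde T(n)=T(n)$ for $n\in U$. Clearly
$\tilde T(n)\le T(n)$. Take $\xi\in C_T(n)$, let $(k_V)$ attain the minimum in
\eqref{deconv}, and put $n'=n-\sum_Vk_VV$. Since $n$ minimizes $T-\xi$, the
point $n'$ minimizes $f-\xi$, and $k_V$ minimizes $r_V(k)-k\xi(V)$ on
$0\le k\le|I_V|$. By Lemma \ref{subgrad} (i), $n'$ also minimizes
$\tilde f-\xi$. Since $\min I_V\le\xi(V)\le\max I_V$, the integer $k_V$ is a
minimizer on all of $\Z$. Therefore $\tilde T(n)-\xi(n)$ is at least the sum of
these five minima, which is $T(n)-\xi(n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wall}]
By symmetry and by subtracting a linear function, we may assume that the wall
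is $(\dE,0)$. Put $\psi=D_\dE T$. This function is nondecreasing along
$\dE,\dN,\dS$ and nonincreasing along $\dW$. The wall condition implies that
\begin{align}\label{nojump}
 \psi(n)<0<\psi(n+\dE)\quad\text{never occurs.}
\end{align}
We have $f=T$ where $\psi\le0$, and $f=T(\,\cdot+\dE)$ where $\psi\ge0$.

(i) Both $f(n)$ and $f(n-\dE)$ are at least $T(n)$, and by \eqref{nojump} one
of them equals it. Next,
$$D_\dE f(n)=\max[\psi(n+\dE),0]+\min[\psi(n),0]$$
has the same monotonicity as $\psi$. So $a_{\dE\dN},a_{\dE\dS},p\ge0$ for $f$.

At the four points entering $a_{\dW\dN}(n)$, the values of $\psi$ lie between
$\psi(n+\dW)$ and $\psi(n+\dN+\dS)=\psi(n+\dW+\dE)$. By \eqref{nojump} they are
all $\le0$ or all $\ge0$. Thus $f$ agrees there with $T$ or with
$T(\,\cdot+\dE)$, and $a_{\dW\dN}(n)\ge0$ for $f$. The same holds for
$a_{\dW\dS}$.

For the same reason $f$ satisfies $\min[p,q]=0$ at $n$, unless $\psi$ takes both
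signs at the six points involved. In that case $\psi(n+\dW)<0<\psi(n+\dE)$, and
\eqref{nojump} gives $0\le\psi(n)\le\psi(n+\dN+\dS)\le0$. So $\psi=0$ and $f=T$
at the four points entering $q(n)$. For $T$ we have
$p(n)=\psi(n)-\psi(n+\dW)>0$, hence $q(n)=0$. Then $q(n)=0$ for $f$ as well.

(ii) If $D_\alpha f$ is constant, then so is $D_\alpha T$ by (i). Hence $f$ is
not degenerate. The walls $(\dE,c')$ with $c'\ne0$ persist by the formula for
$D_\dE f$. Let $(V,c')$ be a wall of $T$ with $V\ne\dE$. We may assume $c'=0$
as well. Suppose that it is not a wall of $f$.

The number $D_VT(n)$ lies between $D_Vf(n)$ and $D_Vf(n-\dE)$. By Lemma
\ref{subgrad} (iii), $D_Vf$ therefore takes a value $\le0$ and a value $\ge0$
on every line parallel to $V$. So there is a point $n$ with
\begin{align}\label{jump}
 D_Vf(n-V)<0<D_Vf(n).
\end{align}
By Lemma \ref{subgrad} (ii), this means that $\xi(V)$ takes both signs on
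$C=C_f(n)$. Choose such a point with $\dim C$ maximal. Let $\xi$ be any point
of the relative interior of $C$ with $\xi(V)=0$, and let $Y$ be the set of
minimizers of $f-\xi$. For $n'\in Y$, the affine function
$\xi'\mapsto f(n')-f(n)-\xi'(n'-n)$ is nonnegative on $C$ and vanishes at
$\xi$, so it vanishes on $C$. Thus $C_f(n')\supset C$. It follows that
\eqref{jump} holds at $n'$, and that $C_f(n')$ has the same affine hull as $C$.
In particular no two points of $Y$ differ by $V$.

If $\xi(\dE)\ne0$, then by (i) the set of minimizers of $T-\xi$ is $Y$ or
$Y+\dE$. So $T$ has a unique minimum on some line parallel to $V$, which
contradicts the wall $(V,0)$. Hence $\xi(V)=0$ implies $\xi(\dE)=0$ on the
affine hull of $C$.

Let $\Delta$ be the set of roots which are constant on $C$. It consists of the
$\be_i-\be_j$ with $i,j$ in the same block of some partition of $\{1,2,3,4\}$,
and these roots cut out the affine hull of $C$. Therefore
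$\dE\in\R V+\R\Delta$. For $\alpha\in\Delta$ and $n'\in Y$, Lemma
\ref{subgrad} (ii) gives $n'\pm\alpha\in Y$. So $D_\alpha f=\xi(\alpha)$ on a
line parallel to $\alpha$, and by Lemma \ref{subgrad} (iii) everywhere.

If $\dE\in\Delta$, then $D_\dE f=0$ and $f=T$, which is absurd. Otherwise $\dE$
and $V$ join the same two blocks. Then $\Delta$ contains $\be_2-\be_4$, or
$\be_1-\be_3$, or both $\dN$ and $\dS$. So $f$ is degenerate, a contradiction.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{inverse} (construction of the graph)}
%%%%%%%%%%%%%%%%%%%%%%

We use the dimer model attached to the octahedron recurrence \cite{Speyer}.
The construction is a min-plus counterpart of the spectral transform of Kenyon
and Okounkov \cite{KO} and of its inverse due to Fock \cite{Fock}. George
\cite{George} tropicalized Fock's formula for weights over Puiseux series with
generic leading coefficients. We need integer edge lengths and the four
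boundary edges, and we argue directly.

Draw $\Lambda_0\cup\Lambda_1=\Z^2$ as a chessboard. A black square is labelled
by $b\in\Z^4$ with $\sum b_i=-1$ and $b_1+b_3=0$, and its corners are
$b+\be_1,\dots,b+\be_4$ in counterclockwise order. A white square is labelled
by $w$ with $\sum w_i=1$ and $w_1+w_3=1$, and its corners are the $w-\be_i$.
The squares are the vertices of the \emph{dimer graph}. Its edge of type $j$ at
$b$ joins $b$ to $w=b+\be_j+\be_{j+1}$, and has displacement
$$d_1=(0,1),\quad d_2=(-1,0),\quad d_3=(0,-1),\quad d_4=(1,0).$$
On this edge we set
$$s_i(b,w)=T(b+\be_i)+T(w-\be_i)-T(b+\be_j)-T(b+\be_{j+1}).$$
The function $s_i$ is $L$-invariant. It vanishes on the types $i-1$ and $i$,
and it is nonnegative on the other two types by Lemma \ref{domino}.

A \emph{matching} means an $L$-invariant perfect matching of the dimer graph.
Let $s(M)$ and $d(M)$ be the sums of $s_1$ and of the displacements over $M/L$.
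The differences $d(M)-d(M')$ lie in $L$. Set
$$F(X)=\min_M\bigl[s(M)-X\cdot d(M)\bigr]\qquad(X\in\R^2),$$
and call $M$ \emph{optimal at $X$} if it attains the minimum. The tropical
spectral curve $\tilde\Gamma$ is the corner locus of $F$. Its \emph{regions} are
the closed domains of linearity of $F$.

A \emph{potential of slope $X$} is a real function $\pi$ on the vertices of the
dimer graph such that $\pi(v+l)=\pi(v)+X\cdot l$ for $l\in L$, and
$$s_\pi(b,w):=s_1(b,w)+\pi(b)-\pi(w)\ge0$$
on all edges, with equality on some matching. Edges with $s_\pi=0$ are called
\emph{tight}. The sum of $s_\pi$ over $M/L$ differs from $s(M)-X\cdot d(M)$ by a
constant. So the matchings optimal at $X$ are exactly those made of tight
edges. Potentials of every slope exist, by duality for the assignment problem.
Four examples are
$$\pi_i(b)=T(b+\be_i)-T(b+\be_1),\qquad\pi_i(w)=T(w-\be_1)-T(w-\be_i),$$
for which $s_{\pi_i}=s_i$. Let $X_i$ be the slope of $\pi_i$.

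Let $M_j$ consist of all edges of type $j$. The points $d(M_j)=\nu d_j$ are the
corners of the Newton polygon $|x|+|y|\le\nu$ of $F$. Let $R_j$ be the region
where $M_j$ is optimal. Both $M_{i-1}$ and $M_i$ are optimal at $X_i$. Hence
$\tilde\Gamma$ has exactly four unbounded edges, the rays $R_{i-1}\cap R_i$ in
the directions $d_{i-1}+d_i$, and the $i$-th ray contains $X_i$. We cut off
this ray beyond $X_i$. The result is a finite connected plane graph $\Gamma$
with marked vertices $P_i=X_i$.

Fix auxiliary $L$-invariant edge weights for which distinct matchings have
distinct total weights. For each region $R$, let $M_R$ be the matching of least
auxiliary weight among those optimal throughout $R$.

\begin{lemma}\label{curves}
Let $e$ be an oriented edge of $\tilde\Gamma$, with $R$ on its left and $R'$ on
its right. Direct the edges of $M_R$ from black to white, and those of $M_{R'}$
from white to black. Then the symmetric difference $M_R\triangle M_{R'}$ on
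$\R^2/L$ consists of $m\ge1$ disjoint directed cycles of the same primitive
class $\eta\in L$. The vector $\eta$ is perpendicular to $e$ and points to its
left.
\end{lemma}

\begin{proof}
Switching $M_R$ or $M_{R'}$ along one of the cycles gives a matching which is
optimal on $e$. If the cycle has class $0$, the two new matchings are optimal on
$R$ and $R'$ respectively, and the sum of their auxiliary weights is unchanged.
This contradicts the choice of $M_R$ and $M_{R'}$. So the cycles, being disjoint
and simple, have classes $\pm\eta$ with $\eta$ primitive. For a matching $M$
optimal on $e$, the point $d(M)$ lies in the segment $[d(M_R),d(M_{R'})]$.
Hence all signs agree, and $d(M_R)-d(M_{R'})=m\eta$. The last assertion follows
from the definition of $F$.
\end{proof}

These cycles lift to a family of disjoint infinite paths. Number them
$\gamma_k$ $(k\in\Z)$ from right to left, so that $0\in\Z^2$ lies between
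$\gamma_{-1}$ and $\gamma_0$. Put $\phi_e(n)=k$ if $n\in\Z^2$ lies between
$\gamma_{k-1}$ and $\gamma_k$. If $\varepsilon$ is the edge of type $j$ at $b$,
then
\begin{align}\label{height}
 \phi_e(b+\be_{j+1})-\phi_e(b+\be_j)
 ={\bf 1}[\varepsilon\in M_R]-{\bf 1}[\varepsilon\in M_{R'}].
\end{align}
The right sides sum to zero over the edges leaving a vertex of $\tilde\Gamma$.
On the $i$-th ray, oriented inwards, we have $R=R_{i-1}$ and $R'=R_i$, and
\eqref{height} gives $\phi_e(n)=n_i$. Therefore $\phi(n)=(\phi_e(n))_e$ is a
flow on $\Gamma$ with divergence $\sum_in_iP_i$. We will define an energy which
it minimizes.

Given a matching $M$, we call a path \emph{$M$-directed} if it uses edges of
$M$ from black to white and the other edges from white to black.

\begin{lemma}\label{potential}
Let $X$ be a vertex of $\tilde\Gamma$. There is an integer-valued potential
$\pi_X$ of slope $X$ with the following property. For every $M$ optimal at $X$
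and every $\eta\ne0$, each vertex of the dimer graph is the start of an infinite
tight $M$-directed path which is eventually periodic, with a period not
parallel to $\eta$. If $X=X_i$, then $\pi_X-\pi_i$ is constant.
\end{lemma}

\begin{proof}
We work on the torus $\R^2/L$. Fix $M$ optimal at $X$ and a potential $\pi$ of
slope $X$. Every edge lies in $M\triangle M_j$ for some $j$, hence on an
$M$-directed cycle. So any vertex can be reached from any other by an
$M$-directed path.

Since $X$ is a vertex, the points $d(M')$ with $M'$ optimal at $X$ are not
collinear. Among the components of the sets $M\triangle M'$ there are thus two
$M$-directed cycles $C_1,C_2$ with independent classes. They are tight for
every potential of slope $X$. They meet each other, and every cycle of nonzero
class meets $C_1\cup C_2$.

Let $\delta(v)$ be the least sum of $s_\pi$ along an $M$-directed path from $v$
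to $C_1$. Then $\delta(b)=\delta(w)$ on the edges of $M$, and
$\delta(w)\le s_\pi(b,w)+\delta(b)$ on the others. So $\pi_X=\pi+\delta$ is a
potential, and from every vertex a path which is $M$-directed and tight for
$\pi_X$ leads to $C_1$, and then to any vertex of $C_1\cup C_2$.

Replacing $M$ by another optimal matching $M'$ reverses some tight directed
cycles, which does not change reachability along tight edges. The two cycles
attached to $M'$ meet $C_1\cup C_2$, so they can be reached from every vertex.
One of them is not parallel to $\eta$, and following it forever gives the
required path.

The components of the complement of $C_1\cup C_2$ are discs, so the closed walks
in $C_1\cup C_2$ generate $L$. As $s_1$ is integer-valued, tightness gives
$X\cdot L\subset\Z$. The tight edges connect all vertices on the torus, so
$\pi_X$ is integer-valued after adding a constant.

Finally let $X=X_i$. The cycles of $M_{i-1}\triangle M_i$ cover all vertices
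and meet $C_1\cup C_2$. These edges are tight for every potential of slope $X$,
so such a potential is unique up to a constant.
\end{proof}

If $X_i$ is not a vertex of $\tilde\Gamma$, we put $\pi_{X_i}=\pi_i$. In all
cases $\pi_{X_i}=\pi_i+\kappa_i$ with $\kappa_i\in\Z$.

\begin{lemma}\label{sandwich}
Let $e$ be an edge of $\Gamma$ from $X$ to $X'$, and put
$\rho^e=\pi_X-\pi_{X'}$. Then $\rho^e$ takes a constant value $\rho_k\in\Z$ on
$\gamma_k$. We have $\rho_k\le\rho_{k+1}$, and $\rho_{k+m}=\rho_k+\ell$ with a
positive integer $\ell$. If $n$ is a corner of the black square $b$, then
\begin{align}\label{between}
 \rho_{k-1}\le\rho^e(b)\le\rho_k\qquad\text{for }k=\phi_e(n).
\end{align}
\end{lemma}

\begin{proof}
On every edge we have $\rho^e(b)-\rho^e(w)=s_{\pi_X}(b,w)-s_{\pi_{X'}}(b,w)$.
The edges of $M_R$ and $M_{R'}$ are tight for both potentials, so $\rho^e$ is
constant on $\gamma_k$. By Lemma \ref{curves}, the slope $X-X'$ of $\rho^e$ is
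perpendicular to $\eta$ and points to the left of the paths. Complete $\eta$ to
a basis of $L$ by a vector $l$ pointing to the left. Then
$\gamma_k+l=\gamma_{k+m}$, and $\ell=(X-X')\cdot l>0$.

Suppose that $X'$ is a vertex of $\tilde\Gamma$. Let $v$ lie on $\gamma_k$ or to
its right. The function $\rho^e$ is nondecreasing along the $M_R$-directed path
from $v$ given by Lemma \ref{potential} for $X'$. So this path escapes to the
left, and it meets $\gamma_k$. Thus $\rho^e(v)\le\rho_k$. Similarly, if $X$ is a
vertex of $\tilde\Gamma$, then $\rho^e(v)\ge\rho_k$ for $v$ on $\gamma_k$ or to
its left.

At least one of $X,X'$ is a vertex of $\tilde\Gamma$, which gives
$\rho_k\le\rho_{k+1}$. If both are, \eqref{between} follows. Otherwise $e$ lies
in a ray. Then the paths $\gamma_k$ cover all vertices, and \eqref{between}
follows from monotonicity.
\end{proof}

Define a convex function $c_e$ on $\Z$ by $c_e(0)=0$ and
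$c_e(k+1)-c_e(k)=\rho_k$. By \eqref{between}, for every flow $\phi$ on $\Gamma$
and every corner $n$ of $b$,
\begin{align}\label{slack}
 \sum_ec_e(\phi_e)-\sum_ec_e(\phi_e(n))\ge
 \sum_e\rho^e(b)\bigl(\phi_e-\phi_e(n)\bigr).
\end{align}
The right side is the pairing of the function $X\mapsto\pi_X(b)$ with the
divergence of $\phi-\phi(n)$. So $\phi(n)$ minimizes $\sum_ec_e$ among the flows
with its divergence. Call the minimum $H(n)$. Applying \eqref{slack} in both
directions to two corners of $b$, we get
\begin{align*}
 H(b+\be_i)-H(b+\be_j)&=\pi_{X_i}(b)-\pi_{X_j}(b)\\
 &=T(b+\be_i)-T(b+\be_j)+\kappa_i-\kappa_j.
\end{align*}
Hence $H(n)-T(n)-\sum_i\kappa_in_i$ is constant on $\Lambda_0\cup\Lambda_1$.

Comparing slopes, we see that
\begin{align}\label{split}
 c_e(k)=\min_{k_0+\dots+k_{m-1}=k}\ \sum_{r=0}^{m-1}
 \Bigl(\ell\,\frac{k_r(k_r-1)}2+\rho_rk_r\Bigr).
\end{align}
The $r$-th summand is the energy $\cE_z$ of the flow $k_r$ on a path of $\ell$
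edges, when the values of $z$ on the path sum to $\rho_r-\ell/2$. We replace
each edge of $\Gamma$ by these $m$ parallel paths, and obtain a marked graph $G$
with $H=T_{G,z}$ on $\Lambda_0\cup\Lambda_1$. Both $T$ and $T_{G,z}$ are
solutions, so their difference is affine on all of $\Lambda$.

The bounded faces of $G$ correspond to distinct points of $d(M_1)+L$ in the
Newton polygon, other than its four corners. The area of the polygon is $\nu$
times the covolume of $L$, so by Pick's formula it contains at most $2\nu+2$
such points. Thus the genus is at most $2\nu-2$. This proves the first
assertion of Theorem \ref{inverse}.

\begin{lemma}\label{boundary}
Let $T$ be admissible and $X_i\ne X_{i+1}$. Then the segment $[X_i,X_{i+1}]$ is
an edge of $\Gamma$, and its sequence $(\rho_k)$ takes every integer value.
\end{lemma}

\begin{proof}
We treat $i=1$. The other cases follow by interchanging the indices $1,3$ or
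$2,4$. For a white vertex $w$, the values $(s_1,s_2)$ on its edges of types
$2,3,4$ are respectively
\begin{align}\label{table}
 (u_\dE-a_{\dE\dS},\ 0),\qquad(a_{\dE\dN}+q,\ a_{\dE\dS}+q),\qquad
 (0,\ a_{\dE\dS}+p),
\end{align}
all evaluated at $w-\be_1-\dS$. One of these pairs is $(0,0)$. Indeed, if the
first is not, then $a_{\dE\dS}=0$. If the third is not either, then $p=1$, so
$q=0$, and $a_{\dE\dN}=0$ by \eqref{sum}. Choose such an edge at each white
vertex, invariantly under $L$.

Starting from any vertex, follow alternately $M_1$ and the chosen edges. The
function $\pi_1-\pi_2$ is constant on this path, and on the torus the path runs
into a cycle $C$. The matching $M_1\triangle C$ is optimal at $X_1$ and $X_2$,
and $d(M_1\triangle C)$ has a smaller $y$-component than $d(M_1)$. So
$[X_1,X_2]$ lies in the boundary of $R_1$, and hence in a single edge of
$\tilde\Gamma$. Since $X_1$ and $X_2$ lie on the first and second rays, the
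segment is an edge $e$ of $\Gamma$. Let $R'$ be the region on its other side.

Up to an integer constant, $\rho^e=\pi_1-\pi_2$. This function has nonzero
slope, and by \eqref{table} and \eqref{sum} it changes by at most $1$ along each
edge of the dimer graph. So it takes every integer value $c$. Suppose that $c$
is not among the $\rho_k$, and start the above path at a vertex with
$\rho^e=c$. On the lifts of $C$ the values of $\rho^e$ lie in $c+\ell\Z$, which
contains no $\rho_k$. Hence $C$ is disjoint from $M_1\triangle M_{R'}$, and
$M_{R'}\triangle C$ is a matching optimal on $e$. But the $y$-component of
$d(M_{R'}\triangle C)$ is smaller than those of both $d(M_{R'})$ and $d(M_1)$.
This is impossible, since it must lie in the segment between them.
\end{proof}

For such an edge, choose $\ell$ of the summands in \eqref{split} whose
$\rho_r$ represent each class modulo $\ell$ once. The minimum of their sum, as
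a function of the total flow $k$ through them, has every integer as a slope
exactly once. It is therefore $k^2/2+zk$ plus a constant, with
$z\in\Z+\frac12$. We may replace these $\ell$ paths by a single edge from $P_i$
to $P_{i+1}$, which does not increase the genus. Doing so on each edge
$[X_i,X_{i+1}]$ makes $G$ framed. This completes the proof of Theorem
\ref{inverse}.

\end{document}
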